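# A short proof of nonvanishing for threefolds in characteristic $p>5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Xu and Zhang that a terminal minimal threefold in characteristic $p>5$ has nonnegative Kodaira dimension. The fundamental groups, the Esnault–Mehta method and the Hodge–Witt theory of the original proof are replaced by the stabilization of one descending chain of closed subsets of an affine space, followed by flat descent along Frobenius.

## 1. Introduction

**Theorem 1** (Xu–Zhang [XZ]). *Let $X$ be a projective terminal threefold over an algebraically closed field of characteristic $p>5$. If $K_X$ is nef, then $\kappa(X,K_X)\ge 0$.*

### Previous work

Xu and Zhang follow Miyaoka's proof over $\mathbb C$ [Miy]. They quote Zhang's earlier theorem [Zha] on threefolds with nontrivial Albanese map. They then use foliations and Riemann–Roch to reduce to the case $H^2(X,nK_X)\neq0$. The main work is to turn this cohomology into a section. They do so in three cases, according to the numerical dimension $\nu$ of $K_X$ and the tame fundamental group of the smooth locus.

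- For $\nu=2$ they use the vanishing theorems of Fujita and Szpiro.
- For $\nu=1$ and finite fundamental group they use the method of Esnault–Mehta [EM], which rests on moduli spaces of bundles and Hrushovski's theorem. They also use Langer's restriction theorem, Lefschetz theorems for $\pi_1$ and $\operatorname{Pic}$, and Ekedahl's inseparable torsors.
- For $\nu=1$ and infinite fundamental group they prove a finiteness theorem for local tame covers, using Kollár components and boundedness of log del Pezzo surfaces. They then apply Hodge–Witt symmetry.

This is the simplest earlier proof known to me. Witaszek [Wit] and Z. Xu [Xu] extended the theorem to klt pairs, and to log canonical pairs with $p>3$, respectively. The proof of abundance for $p>42$ in [BWX] takes nonvanishing as an input. Abundance for $\nu=1$ and $p>3$ is announced in [OAI]. We use none of these results.

### What is new

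We replace all three cases by a single argument, given in §§4–5, which uses none of the tools in the list above. We keep the appeal to Zhang's theorem for nontrivial Albanese map. The rest of the proof does not need terminal singularities, and gives the following.

**Theorem 2.** *Let $X$ be a normal $\mathbb Q$-factorial projective threefold with isolated singularities over an uncountable algebraically closed field $k$ of characteristic $p\ge5$. If $K_X$ is nef and $\chi(\mathcal O_X)>0$, then $K_X$ is numerically equivalent to an effective $\mathbb Q$-divisor (possibly zero).*

Here is the idea. On the smooth locus of a counterexample there are nonsplit extensions of $\omega^m$ by $\mathcal O$, for infinitely many $m$ prime to $p$. Up to twist, these bundles and their Frobenius pullbacks lie in one bounded family. The pullback by the $q$-power Frobenius satisfies a closed condition on each of the first $q-1$ infinitesimal neighbourhoods of the diagonal. By Noetherianity, for one fixed $q$ it satisfies these conditions on all the neighbourhoods. For large $m$ this makes $qmK_X$ divisible by too high a power of $p$.

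This last argument, in §5, is the new ingredient. The preparations have precedents.

- Section 3 is a streamlined form of the foliation and Riemann–Roch arguments of [La2] and [XZ].
- The rank two bundles go back to [Miy], and their semistability is a computation in the style of Reider [Rei].
- Langer used boundedness of bundles to study $H^1$ of negative powers of a nef line bundle on surfaces over $\overline{\mathbb F}_p$; see [La3, §2]. Du [Du, §3.1] used stability and boundedness of such extensions to bound these groups over any algebraically closed field of characteristic $p$. We need the groups to vanish, so a bound is not enough.
- The idea that twisted differential forms have no sections on a counterexample is due to Lazić and Peternell [LP] in characteristic zero.

## 2. Quoted results, and reduction to Theorem 2

We write $F$ for the absolute Frobenius. Let $D_1,D_2$ be nef divisors on a projective threefold with $D_1D_2\not\equiv0$. The *slope* of a torsion-free sheaf with respect to $D_1D_2$ is $c_1D_1D_2/\operatorname{rank}$. A sheaf is *strongly semistable* if all its Frobenius pullbacks are semistable. For $H$ ample, "$H$-semistable" refers to $D_1D_2=H^2$.

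Besides resolution of singularities [CP], duality and descent, the proof of Theorem 2 uses the following general results. In them, $X$ is a normal projective threefold with an ample divisor $H$, and $Y$ is a smooth projective threefold.

**(A) Hodge index theorem** [SGA6, XIII, §7]. The form $(D,D')\mapsto DD'H$ on $N^1(X)_{\mathbb R}$ has signature $(1,\dim N^1(X)_{\mathbb R}-1)$. Hence two nonzero classes in the cone
$$\mathcal C=\{D: D^2H\ge0,\ DH^2\ge0\}$$
satisfy $DD'H\ge0$, with equality only if they are proportional.

**(B) Strong semistability** [La1, Theorems 3.2 and 6.1]. Let $V$ be a bundle of rank $s$ on $Y$ that is strongly semistable with respect to $D_1D_2$. Then
$$\big(2s\,c_2(V)-(s-1)c_1(V)^2\big)D_2\ge0.$$
Tensor products of strongly semistable bundles are strongly semistable. (For an ample polarization the last statement is due to Ramanan and Ramanathan.)

**(C) Boundedness** [La1, Theorem 4.4], [La4, Theorem 3.11]. Consider the reflexive $H$-semistable sheaves on $X$ whose Hilbert polynomials have fixed coefficients of $t^3$ and $t^2$, and coefficient of $t$ bounded below. They form a bounded family.

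**(D) Bend and break** [La2, Theorem 2.1]. Let $\mathcal F\subset T_Y$ be a saturated subsheaf closed under brackets and $p$-th powers. Suppose it is a subbundle along a smooth projective curve $C\subset Y$, and that $(p-1)c_1(\mathcal F)C>K_YC$. Then for any nef divisor $D$, every point of $C$ lies on a rational curve $\Sigma$ with
$$D\Sigma\le\frac{6p\,DC}{(p-1)c_1(\mathcal F)C-K_YC}.$$

**(E) Nef reduction** [BCE, Theorem 2.1], [CTX, Theorem 2.9]. Let $D$ be nef on $X$, and let $k$ be uncountable. There are a dense open set $X^0\subset X$ and a proper morphism $f:X^0\to Z$ with $f_*\mathcal O=\mathcal O$ such that $D$ is numerically trivial on very general fibres, and every $D$-trivial curve through a very general point lies in a fibre.

**(F) Curves of genus one** [PW, Corollary 1.8]. If $p\ge5$ and the generic fibre of a fibration of normal varieties is a curve of arithmetic genus one, then it is smooth.

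*Proof of Theorem 1, assuming Theorem 2.* Enlarge $k$ so that it is uncountable. Then replace $X$ by a small $\mathbb Q$-factorialization [Bir, Theorem 1.6]. Being terminal, $X$ has isolated singularities [Kol, Corollary 2.30].

Zhang's theorem [Zha, Theorem 1.1] states that, for $p>5$, a $\mathbb Q$-factorial klt projective minimal threefold with nontrivial Albanese map has semiample canonical divisor. So, as in [XZ], we may assume $\dim\operatorname{Pic}^0(X)=0$.

The Picard scheme has tangent space $H^1(\mathcal O_X)$ and obstructions in $H^2(\mathcal O_X)$, so $h^1(\mathcal O_X)\le h^2(\mathcal O_X)$. We may also assume $h^3(\mathcal O_X)=h^0(K_X)=0$. Then $\chi(\mathcal O_X)\ge1$, and Theorem 2 gives $K_X\equiv D\ge0$. Since $\dim\operatorname{Pic}^0(X)=0$, numerically trivial line bundles are torsion. Thus $K_X\sim_{\mathbb Q}D$. ∎

**From now on, $X$ is a counterexample to Theorem 2.** Put $K=K_X$ and let $r$ be its Cartier index. Fix a very ample divisor $H$. Let $U$ be the smooth locus of $X$, and let $T$, $\Omega$ and $L=\omega_U$ be its tangent, cotangent and canonical bundles. Since $X$ is normal and $X\setminus U$ is finite, vector bundles on $U$ extend to reflexive sheaves on $X$ and have finite-dimensional spaces of sections.

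The divisor $K$ is neither big nor numerically trivial. So $\nu\in\{1,2\}$ and $KH^2>0$. No nonzero effective divisor is numerically proportional to $K$, so (A) gives:

$$\text{there is no effective divisor } D\ne0 \text{ with } DKH=0 \text{ and } D^2H\ge0. \tag{$*$}$$

Put $\gamma=K^\nu H^{2-\nu}$, so that $K\gamma=0$ and $H\gamma>0$. For sheaves on $U$, write $\mu$ for the slope with respect to $\gamma$, and $\mu_H$ for the slope with respect to $H^2$. Thus $\mu(T)=0$.

Fix a projective resolution $\rho:Y\to X$ that is an isomorphism over $U$. Exceptional divisors have degree zero on $\rho^*\gamma$. Hence $\rho^*\gamma$-semistability on $Y$ is equivalent to $\gamma$-semistability on $U$.

## 3. The tangent bundle and Riemann–Roch

**Lemma 3.** *No dense open subset of $X$ is covered by $K$-trivial rational curves.*

*Proof.* Otherwise the nef reduction (E) of $K$ has $\dim Z\le2$. Since $K\not\equiv0$, we have $\dim Z>0$.

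If $\dim Z=1$, a very general fibre $D$ satisfies $D^2H=DKH=0$, contrary to $(*)$.

If $\dim Z=2$, general fibres lie in $U$ and have arithmetic genus one by adjunction. By (F) they are smooth elliptic curves, so they contain no rational curve. ∎

**Lemma 4.** *The bundles $T$ and $\Omega$ are strongly $\gamma$-semistable.*

*Proof.* We start with an observation. Let $V$ be a semistable sheaf, and let $A\subset F^*V$ be saturated of rank one with $\mu(A)>p\mu(V)$. By Cartier descent [Kat, Theorem 5.1], the canonical connection on $F^*V$ does not preserve $A$. It therefore induces a nonzero linear map $A\otimes T\to F^*V/A$. Hence
$$\mu(A)+\mu_{\min}(T)\le\mu_{\max}(F^*V/A). \tag{1}$$

Suppose that $T$ is unstable. Let $\mathcal F$ be its maximal destabilizing subsheaf, of slope $a>0$. We claim that $\mathcal F$ is closed under brackets and $p$-th powers.

The bracket $\bigwedge^2\mathcal F\to T/\mathcal F$ vanishes. This is clear in rank one, and in rank two the source and target have slopes $2a$ and $-2a$. So $p$-th powers define a linear map $F^*\mathcal F\to T/\mathcal F$. In rank one it vanishes because $pa>\mu_{\max}(T/\mathcal F)$. In rank two, $\mu_{\min}(T)=-2a$. The kernel $A$ of a nonzero map would satisfy $\mu(F^*\mathcal F/A)\le-2a$ and $\mu(A)\ge2pa+2a$, contrary to (1). This proves the claim.

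Extend $\mathcal F$ to a saturated subsheaf of $T_Y$. For an integer $t>0$, let $C$ be the intersection of two general members of a very ample multiple of $tK+H$. These curves are smooth, lie in the part of $U$ where $\mathcal F$ is a subbundle, and cover a dense open set.

As a polynomial in $t$, the number $K(tK+H)^2$ has degree $\nu-1$. The number $c_1(\mathcal F)(tK+H)^2$ has degree $\nu$ and positive leading coefficient. (If $\nu=1$, then $K^2D=0$ for every divisor $D$, because $bH\pm D$ is ample for $b\gg0$.) For $t\gg0$, (D) therefore gives a rational curve $\Sigma$ through each point of $C$ with $K\Sigma<1/r$, that is, with $K\Sigma=0$. This contradicts Lemma 3. So $T$ is semistable, and $\mu_{\min}(T)=0$.

It remains to show that if a bundle $V$ of rank three is semistable, then so is $F^*V$. Otherwise the first or the last Harder–Narasimhan factor of $F^*V$ has rank one. Dualizing if necessary, we may assume that it is the first, $A$. Then $\mu(A)>\mu_{\max}(F^*V/A)$, contrary to (1). ∎

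**Lemma 5.** *We have $H^1(U,L^{-m})\neq0$ for infinitely many positive integers $m$ prime to $2p$.*

*Proof.* The exceptional divisors of $\rho$ map to points, so $K_Y^2\,\rho^*K=K_Y(\rho^*K)^2=K^3=0$. Lemma 4 and (B), with $D_2=\rho^*K$, give $c_2(Y)\,\rho^*K\ge0$.

Let $n$ be a positive multiple of $2pr$. The sheaves $R^i\rho_*\mathcal O_Y$ have finite support for $i>0$. So Riemann–Roch gives
$$\chi(X,nK)-\chi(\mathcal O_X)=\chi(Y,n\rho^*K)-\chi(\mathcal O_Y)=\tfrac n{12}\,c_2(Y)\,\rho^*K\ge0 .$$
Since $\chi(\mathcal O_X)>0$ and $H^0(X,nK)=0$, we get $H^2(X,nK)\ne0$.

Let $\omega^\bullet$ be the dualizing complex of $X$, so that $\omega^\bullet|_U=L[3]$. Its local cohomology at a closed point is concentrated in degree zero [Har, V.6.1]. Hence the restriction map
$$H^2(X,nK)^\vee=\mathbb H^{-2}(X,\omega^\bullet(-nK))\longrightarrow H^1(U,L^{1-n})$$
is injective. Take $m=n-1$. ∎

## 4. Rank two bundles

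Let $m$ be a positive odd integer. A *bundle of type $m$* is a bundle $E$ on $U$ given as a **nonsplit** extension
$$0\to A\to E\to B\to0,\qquad A=L^{(1-m)/2},\quad B=L^{(1+m)/2}.$$
Thus $\det E=L$ and $\mathcal Hom(A,B)=L^m$. By Lemma 5, such bundles exist for infinitely many $m$ prime to $2p$.

**Lemma 6.** *The bundles of all types are $H$-semistable, and their reflexive extensions to $X$ form a bounded family. Moreover, $\nu=1$.*

*Proof.* A saturated destabilizing line bundle in $E$ cannot lie in $A$, so it maps nontrivially to $B$. It is therefore $B(-D)$ for an effective divisor $D$, and $D\neq0$ because the extension is nonsplit. Put $P=mK-2D$. The destabilizing inequality says that $PH^2>0$.

The bundle $E\otimes B^{-1}(D)$ has a section that vanishes in codimension at least two. So its second Chern number on a general member of $|H|$ is nonnegative, which means $D(D-mK)H\ge0$. Therefore
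$$D^2H\ge mDKH\ge0,\qquad P^2H=m^2K^2H+4D(D-mK)H\ge0 .$$
Thus $D$ and $P$ lie in $\mathcal C$, and
$$0\le PDH=mDKH-2D^2H\le-mDKH .$$
Hence $DKH=0$, contrary to $(*)$. So $E$ is $H$-semistable.

Fix a smooth surface $S\in|H|$ contained in $U$. Let $h_E$ be the Hilbert polynomial of the reflexive extension of $E$. Riemann–Roch on $S$ gives
$$h_E(t)-h_E(t-1)=\chi(S,A(tH))+\chi(S,B(tH))=g(t)+\tfrac14m^2K^2H,$$
where the polynomial $g$ does not depend on $m$ or $E$. Since $K^2H\ge0$, the family is bounded by (C). In particular, only finitely many polynomials $h_E$ occur. As $m$ is unbounded, $K^2H=0$. ∎

For $q=p^e$, put
$$E^{(q)}=F^{e*}E\otimes L^{(1-q)/2}.$$

**Lemma 7.** *There is an $m_0$ such that, if $E$ has type $m\ge m_0$, then $E^{(q)}$ has type $qm$ for every $q$.*

*Proof.* We only need to show that the extension stays nonsplit. Choose $m_0$ with $pm_0KH^2>\mu_{H,\max}(\Omega)$. Then $H^0(\Omega\otimes L^{-pm})=0$ for $m\ge m_0$. Tensoring the exact sequence
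$$0\to\mathcal O_U\to F_*\mathcal O_U\xrightarrow{d}F_*\Omega$$
with $L^{-m}$ shows that $F^*:H^1(L^{-m})\to H^1(L^{-pm})$ is injective. Now iterate. ∎

Since $p$ is odd, $\mathcal End\,E=\mathcal O\oplus\operatorname{ad}E$, where $\operatorname{ad}E$ is the sheaf of traceless endomorphisms. Recall that now $\gamma=KH$.

**Lemma 8.** *Let $W$ be a $\gamma$-semistable bundle on $U$ of slope zero. For all sufficiently large $m$:*

1. $H^0(L^m\otimes W)=0$;
2. $H^0(\operatorname{ad}E\otimes W)=0$ *for every bundle $E$ of type $m$.*

*Proof.* (1) We allow $W$ to be torsion-free and use induction on its rank. We may assume that there is a nonzero map $L^{-l}\to W$ for some $l$. Let $W'$ be the saturation of its image. The double dual of $W'$ is $\mathcal O(D-lK)$ with $D\ge0$, and semistability gives $DKH=0$. So $W/W'$ is zero or semistable of slope zero. By induction, it suffices to show that $H^0(L^m\otimes W')=0$ for $m>l$.

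A nonzero section would give an effective divisor $D'\sim D+(m-l)K$, with $D'KH=0$. Subtract from $D$ and $D'$ their common part. We still have $D'KH=0$, and $D'\ne0$ because $D'H^2>DH^2$. But now $D'^2H=D'DH\ge0$, contrary to $(*)$.

(2) Let $\varphi:E\to E\otimes W$ be a map. By (1), the induced map $A\to B\otimes W$ is zero. So $\varphi|_A=\mathrm{id}\otimes w$ for some $w\in H^0(W)$. Then $\varphi-\mathrm{id}\otimes w$ factors through $B$ and corresponds to a map $B\otimes E^\vee\to W$. The source is $H$-semistable of slope $\frac m2KH^2$, which exceeds $\mu_{H,\max}(W)$ for large $m$. Hence $\varphi=\mathrm{id}\otimes w$, and its traceless part is zero. ∎

## 5. Proof of Theorem 2

Let $\Delta_n\subset U\times U$ be defined by the $(n+1)$-st power of the ideal of the diagonal, with projections $\pi_1,\pi_2$ to $U=\Delta_0$. A vector bundle $V$ on $\Delta_n$ has a filtration with quotients $V|_U\otimes \operatorname{Sym}^i\Omega$ for $0\le i\le n$. In particular, $h^0(V)$ is finite. Put $b_n=h^0(\mathcal O_{\Delta_n})$.

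### Step 1. A descending chain of closed sets

If $q=p^e>n$, then $F^e\pi_1=F^e\pi_2$ on $\Delta_n$, because $(\pi_1^*f-\pi_2^*f)^q=0$ for every local function $f$. So the line bundle $\delta=\pi_1^*L\otimes\pi_2^*L^{-1}$ on $\Delta_n$ satisfies $\delta^q\cong\mathcal O$. Since $p$ is odd, the isomorphism class of
$$R_n=\delta^{(1-q)/2}$$
does not depend on the choice of $q>n$. For a bundle $E$ of any type, put
$$d_n(E)=\dim\operatorname{Hom}_{\Delta_n}(\pi_1^*E,\ \pi_2^*E\otimes R_n).$$
The equality $F^e\pi_1=F^e\pi_2$ also gives an isomorphism $\pi_1^*E^{(q)}\cong\pi_2^*E^{(q)}\otimes R_n$. Multiplying it by global functions shows that
$$d_n(E^{(q)})\ge b_n\qquad\text{for } n<q. \tag{2}$$

By Lemma 6, there are fixed bundles $G',G$ on $U$, sums of powers of $\mathcal O(-H)$, such that every bundle of any type is the cokernel $E_\psi$ of some $\psi$ in the affine space $\Psi=\operatorname{Hom}(G',G)$. For arbitrary $\psi\in\Psi$, define
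$$d_n(\psi)=\dim\operatorname{Hom}_{\Delta_n}(\pi_1^*E_\psi\otimes\pi_2^*E_\psi,\ \pi_2^*L\otimes R_n).$$
When $E_\psi$ is a bundle of some type, this equals $d_n(E_\psi)$, because $E_\psi\cong E_\psi^\vee\otimes L$.

The space defining $d_n(\psi)$ consists of the maps $\pi_1^*G\otimes\pi_2^*G\to\pi_2^*L\otimes R_n$ that vanish on the images of $\psi\otimes1$ and $1\otimes\psi$. It is thus the kernel of a finite matrix depending linearly on $\psi$. Hence
$$Z_n=\{\psi\in\Psi:\ d_i(\psi)\ge b_i\text{ for all } i\le n\}$$
is closed. The chain $Z_0\supset Z_1\supset\cdots$ is therefore constant from some index $n_0$ on.

**Fix a power $q>n_0$ of $p$.** By Lemma 7 and (2),
$$d_n(E^{(q)})\ge b_n\qquad\text{for all } n \text{ and every } E \text{ of type at least } m_0. \tag{3}$$

### Step 2. Choice of a bundle

The number $KH^2$ is a positive integer, being the degree of $L$ on a complete intersection curve in $U$. Choose $Q=p^j$ that does not divide $qKH^2$, and put $N=6Q$. Let $\Gamma$ be the $N$-th infinitesimal neighbourhood of the diagonal in $U\times U\times U$. A vector bundle $V$ on $\Gamma$ has a filtration with quotients $V|_U\otimes W_i$, where
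$$W_i=\operatorname{Sym}^i(\Omega\oplus\Omega),\qquad 0\le i\le N .$$
Each $W_i$ is a quotient of $(\Omega\oplus\Omega)^{\otimes i}$, and both have slope zero. So $W_i$ is $\gamma$-semistable by Lemma 4 and (B). It contains $\operatorname{Sym}^i\Omega$ as a direct summand.

By Lemma 5, choose a bundle $E_0$ of type $m\ge m_0$ with $p\nmid m$. Take $m$ so large that Lemma 8 holds for the type $qm$ and each of $W_0,\dots,W_N$. Put
$$E=E_0^{(q)},\qquad M=L^{qm}.$$
Then $E$ has type $qm$. We denote its subbundle and quotient by $A$ and $B$, so that $M=\mathcal Hom(A,B)$. The filtrations above give:

> **(V)** On $\Gamma$, and on $\Delta_n$ for $n\le N$, a vector bundle whose restriction to $U$ is $M$ or $\operatorname{ad}E$ has no nonzero section.

In particular, $\operatorname{End}(E)=k$.

### Step 3. An isomorphism on $\Delta_N$

We show by induction on $n\le N$ that $\pi_1^*E\cong\pi_2^*E\otimes R_n$ on $\Delta_n$. The case $n=0$ is trivial.

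For $n>0$, put $\mathcal H=\mathcal Hom(\pi_1^*E,\pi_2^*E\otimes R_n)$, and let $J$ be the ideal of $U$ in $\Delta_n$. Then $J$ is an $\mathcal O_{\Delta_{n-1}}$-module. So the isomorphism already found on $\Delta_{n-1}$ gives
$$J\otimes\mathcal H\cong J\otimes\pi_1^*\mathcal End\,E=J\oplus(J\otimes\pi_1^*\operatorname{ad}E).$$
The last summand is a subsheaf of $\pi_1^*\operatorname{ad}E$, so it has no sections by (V). Using $H^0(\mathcal O_U)=k$ and (3), we get
$$h^0(J\otimes\mathcal H)=h^0(J)=b_n-1<h^0(\mathcal H).$$
Hence some section of $\mathcal H$ restricts to a nonzero endomorphism of $E$ on $U$. This endomorphism is a nonzero scalar, so the section is an isomorphism.

### Step 4. Descent

Let $\varepsilon:\pi_1^*E\to\pi_2^*E\otimes R_N$ be an isomorphism on $\Delta_N$. The induced map $\pi_1^*A\to\pi_2^*B\otimes R_N$ is a section of a line bundle that restricts to $M$. It is zero by (V). So $\varepsilon$ induces isomorphisms $\varepsilon_A$ of the subbundles and $\varepsilon_B$ of the quotients. The twists by $R_N$ cancel in the formula $u\mapsto\varepsilon_Bu\,\varepsilon_A^{-1}$, which therefore defines an isomorphism
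$$\theta:\pi_1^*M\longrightarrow\pi_2^*M .$$

Denote by subscripts the pullbacks along the three projections $\Gamma\to\Delta_N$. The composite $\varepsilon_{13}^{-1}\varepsilon_{23}\varepsilon_{12}$ is a section of $\pi_1^*\mathcal End\,E\otimes R'$, where $R'$ is a line bundle on $\Gamma$ that is trivial on $U$. Its traceless part vanishes by (V). So it acts by the same factor on $\pi_1^*A$ and on $\pi_1^*B$. This means that
$$\theta_{13}=\theta_{23}\,\theta_{12}\qquad\text{on }\Gamma .$$

The morphism $F^j:U\to U$ is faithfully flat, since $U$ is smooth. As $k$ is perfect, its double and triple fibre products are closed subschemes of $U^2$ and $U^3$. They are defined by the $Q$-th powers of the local equations of the diagonal. Locally there are at most six such equations, so these subschemes lie in $\Delta_N$ and $\Gamma$.

Thus $\theta$ restricts to a descent datum for $M$ along $F^j$. By flat descent,
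$$L^{qm}=M\cong F^{j*}M'\cong M'^{\,Q}$$
for some line bundle $M'$ on $U$. Taking degrees on a complete intersection curve in $U$, we find that $Q$ divides $qmKH^2$. But $m$ is prime to $p$, and $Q$ does not divide $qKH^2$. This contradiction proves Theorem 2, and with it Theorem 1. ∎
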